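\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Wc}{\mathcal W}
\newcommand{\Wf}{\mathfrak W}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Tc}{\mathcal T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cut}[1]{\lVert#1\rVert_{\square}}
\newcommand{\gcut}[1]{\lVert#1\rVert_{\blacksquare}}
\newcommand{\gop}[1]{\lVert#1\rVert_{\blacklozenge}}
\newcommand{\op}[1]{\lVert#1\rVert_{\mathrm{op}}}
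\newcommand{\mult}[1]{\lVert#1\rVert_{\mathrm{m}}}
\newcommand{\Dl}{\Delta_{\blacksquare}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Law}{Law}

\title{Sharp path convergence of diffusions and Metropolis chains on large graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{cut norm, gradient flows, measure-valued graphons, McKean--Vlasov equation, Metropolis algorithm, stochastic block model}

\begin{document}

\begin{abstract}
We study reflected diffusions of the edge weights of a large graph, and the Metropolis chain on stochastic block models. Athreya, Pal, Somani and Tripathi related both to deterministic curves of measure-valued graphons. We prove that the diffusions converge as soon as their initial conditions converge as measure-valued graphons, for a class of coefficients that contains the gradients of all homomorphism densities. For such gradients and constant positive noise, the error on $n$ vertices has exact order $\delta+n^{-1/2}$, where $\delta$ is the initial error. Without noise the error is at most of order $1/\log(1/\delta)$, and this is attained by the edge-triangle Hamiltonian. We then couple the unmodified Metropolis chain on $r$ communities to the Langevin diffusion with error $O(r^{-1/2})$. This yields convergence to the McKean--Vlasov curve, or to the gradient flow on graphons, in a joint limit and without a relaxation step. At fixed noise, our range of step sizes is optimal up to a constant factor for worst-case initial states.
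\end{abstract}

\maketitle

\section{Introduction}

A common way to minimize a Hamiltonian $\Hc$ is to sample from the Gibbs measure proportional to $e^{-\theta\Hc}$ with $\theta$ large. On a continuous space one runs the Langevin diffusion, and on a discrete space the Metropolis chain. At low temperature both should follow the gradient flow of $\Hc$. When the states are dense graphs, this flow lives on the space of graphons \cite{OPST}, and one would like to know how closely a process on a finite graph follows it.

Harchaoui, Oh, Pal, Somani and Tripathi \cite{HOPST} proved that diffusions of symmetric $n\times n$ matrices converge to a deterministic curve of graphons when the initial conditions converge in $L^2$. Athreya, Pal, Somani and Tripathi \cite[Theorem 3.2]{APST} strengthened the conclusion to convergence of measure-valued graphons (MVGs). They again need $L^2$-type convergence at time zero, and they take coefficients that are Lipschitz from the cut norm to $L^\infty$. For i.i.d.\ initial entries their bound on the squared error decays like $n^{-1/56}\log^{3/2}n$ \cite[Proposition 3.7]{APST}. They also treat a Metropolis chain on a stochastic block model with $r$ communities of size $n$. To reach the gradient flow they add a relaxation step, which changes the invariant measure, and then take three successive limits: $n\to\infty$, $r\to\infty$, and vanishing relaxation.

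We improve these results in three directions. First, Theorem~\ref{thm:main} proves convergence of the diffusions whenever the initial conditions converge as MVGs, which is plainly necessary. The coefficients need only be Lipschitz in $L^2$ and continuous in the cut norm. This matters for the basic examples: the $L^\infty$ hypothesis of \cite{APST} forces the drift to be a constant kernel, so it excludes the triangle density (Remark~\ref{rem:old}).

Second, we determine the error. Theorem~\ref{thm:rate} bounds the squared error by $C/n$, outside an event of probability $2e^{-n}$. Theorem~\ref{thm:stab} finds the modulus of continuity of the limiting flow for drifts built from homomorphism densities. It is linear with noise and $1/\log(1/\delta)$ without noise. With noise, the distance from the matrix process to its limit therefore has exact order $\delta+n^{-1/2}$, where $\delta$ is the distance at time zero (Corollary~\ref{cor:exact}).

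Third, Theorem~\ref{thm:metro} gives a non-asymptotic coupling of the true Metropolis chain with the Langevin diffusion. The relaxation step and the iterated limits become unnecessary (Corollary~\ref{cor:joint}). For strongly convex $\Hc$ we also get a bound on the distance to the Gibbs measure that holds at all times (Corollary~\ref{cor:mix}). Proposition~\ref{prop:freeze} shows that the chain can freeze when the step size exceeds our range by a constant factor. We do not determine how much larger the steps may be for favourable initial states.

MVGs were introduced by Lov\'asz and Szegedy \cite{LS10} and are also called probability-graphons \cite{ADW}. Two other results with initial data converging only in a cut topology are close to ours. Garbe, Hladk\'y, \v Sileikis and Skerman \cite{GHSS} prove such a limit for flip processes on simple graphs. Cabrera-Nyst and Poyato \cite{CP} prove one, in the MVG topology, for networks whose weights are driven by the states of their endpoints. Our comparison with independent diffusions is Sznitman's coupling \cite{Szn}. Diffusion limits of Metropolis chains go back to \cite{GM,RGG}; see \cite{NRY} for product targets on a cube.

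\subsection{Graphons and measure-valued graphons}

Edge weights take values in $I=[0,1]$. The interval $[-1,1]$ of \cite{APST} is reduced to this by an affine map. A \emph{kernel} is a bounded symmetric measurable function on $[0,1]^2$, and $\Wc$ is the set of $I$-valued kernels. Let $\Wf$ be the set of symmetric measurable maps $W\colon[0,1]^2\to\mathcal P(I)$. Let $\Tc$ be the set of measure-preserving maps of $[0,1]$, and put $W^\varphi(x,y)=W(\varphi(x),\varphi(y))$. We write $\cut v=\sup_{S,S'}|\int_{S\times S'}v|$ for the cut norm and $\delta_\square$ for the cut metric \cite{Lov}.

Let $\Lc$ be the set of $\psi\colon I\to\R$ with $\|\psi\|_{\rm BL}=\max(\|\psi\|_\infty,\mathrm{Lip}\,\psi)\le1$. Put $\Gamma(\psi,W)(x,y)=\int\psi\dd W(x,y)$ and $\E W=\Gamma(\mathrm{id},W)$. Following \cite{APST}, define
\begin{gather*}
\gcut{W-W'}=\sup_{\psi\in\Lc}\cut{\Gamma(\psi,W)-\Gamma(\psi,W')},\qquad
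\Dl(W,W')=\inf_{\varphi,\varphi'\in\Tc}\gcut{W^\varphi-W'^{\varphi'}},\\
D_2^2(W,W')=\int\mathbb W_2^2\big(W(x,y),W'(x,y)\big)\dd x\dd y,
\end{gather*}
where $\mathbb W_2$ is the Wasserstein distance. The metric $\Dl$ induces the topology of MVGs \cite[Section 2]{APST}.

A function on $[0,1]^2$ is \emph{$n$-step} if it is constant on the cells of the regular $n\times n$ grid. Let $\Mc_n$ be the set of symmetric $I$-valued $n\times n$ matrices. We identify a matrix with its $n$-step kernel, and $w\in\Wc$ with $\delta_w\in\Wf$. Entries are indexed by pairs $e=(i,j)$ with $i\le j$. Thus $\|X\|_2^2=\sum_e\nu_eX_e^2$, where $\nu_e=2/n^2$ off the diagonal and $\nu_e=1/n^2$ on it.

\subsection{Limits of Markov processes on weighted graphs}\label{sec:models}

Let $b$ and $\Sigma$ assign a kernel to each $(z,W)\in I\times\Wf$. We consider the diffusion $X_n$ on $\Mc_n$ given by
\begin{equation}\label{eq:matrix}
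\mathrm dX_{n,e}=b(X_{n,e},X_n)_e\dd t+\Sigma(X_{n,e},X_n)_e\dd B_e+\mathrm dL^-_e-\mathrm dL^+_e .
\end{equation}
The $B_e$ are independent Brownian motions, independent of $X_n(0)$, and $L_e^\mp$ reflect at $0$ and $1$. The candidate limit is the solution $W$ of the McKean--Vlasov equation of \cite{APST}: for almost every $(x,y)$,
\begin{equation}\label{eq:mv}
\begin{split}
\mathrm dX&=b(X,W(t))(x,y)\dd t+\Sigma(X,W(t))(x,y)\dd B+\mathrm dL^--\mathrm dL^+,\\
W(t)(x,y)&=\Law X(t).
\end{split}
\end{equation}

The Metropolis chain of \cite{APST} runs on simple graphs with $r\ge2$ colour classes of $n\ge2$ vertices. A pair of colours $e$ has $N_e$ vertex pairs, where $N_e=n^2$ off the diagonal and $N_e=\binom n2$ on it. The fraction $q_e$ of these that are edges defines a matrix $q\in\Mc_r$. A \emph{base step} acts independently on each $e$. With equal probabilities it adds a uniformly chosen absent edge or deletes a uniformly chosen present edge, and it does nothing if there is no such edge.

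Fix $\theta>0$ and integers $s\ge1$, $\ell\ge0$. One iteration makes $s$ base steps to propose a graph with densities $q'$. It accepts this graph with probability $\exp(-\theta(\Hc(q')-\Hc(q))^+)$, and then makes $\ell$ further base steps. Let $G_k$ and $q_k$ be the graph and its densities after $k$ iterations. We take $q_0$ deterministic, and $G_0$ uniform among the graphs with densities $q_0$.

The case $\ell=0$ is the \emph{true} Metropolis chain. It is reversible for the Gibbs measure $Q\propto e^{-\theta\Hc}$ on the grid of possible densities. The case $\ell>0$ is the relaxed chain of \cite{APST}. The relevant parameters are
\begin{equation}\label{eq:param}
\gamma=\frac{\sqrt s}{n^2},\qquad \alpha=\theta\gamma,\qquad h=\frac{\theta\gamma^2}{r^2},\qquad \sigma^2=\frac{s+\ell}{n^4h}.
\end{equation}
Here $\gamma$ is the step size, $h$ is the time taken by one iteration, and $\sigma$ is the effective noise. For the true chain, $\sigma^2=r^2/\theta$.

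\subsection{An example from extremal graph theory}

The running example of \cite{APST}, motivated by Mantel's theorem, is
\begin{equation}\label{eq:mantel}
\Hc(w)=t(K_3,w)-\tfrac14t(K_2,w),\qquad D\Hc(w)=3\,w\circ w-\tfrac14,
\end{equation}
where $t$ is the homomorphism density and $(u\circ v)(x,y)=\int u(x,z)v(z,y)\dd z$. Our convergence theorems all apply to it. With $\theta=r^2/\sigma^2$ and $\alpha$ bounded, the true chain follows \eqref{eq:mv} with $b=-D\Hc(\E W)$ and $\Sigma=\sigma$, and the error has exact order $\Dl(q_0,W(0))+r^{-1/2}$. If $\theta/r^2\to\infty$ and $q_0$ converges in $L^2$, the chain follows the gradient flow of $\Hc$. That flow is continuous for $\Dl$, but it is not H\"older continuous of any order.

\section{Norms on measure-valued graphons}

We fix a time horizon $T>0$. Constants $C,c>0$ may change from line to line. They depend on $T$ and on the constants in the hypotheses, but not on the size of the graph or on the initial condition.

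For a bounded complex function $v$ on $[0,1]^2$, let $\op v$ be its operator norm on $L^2$. Let $\|v\|_{\infty\to1}$ be the supremum of $|\int p(x)v(x,y)p'(y)|$ over complex $p,p'$ bounded by $1$. For real $v$ we have $\cut v\le\|v\|_{\infty\to1}\le16\cut v$. Define
\[
\gop{W-W'}=\sup_{\psi\in\Lc}\op{\Gamma(\psi,W)-\Gamma(\psi,W')},\qquad
\mult g=\sup_{\|v\|_{\infty\to1}\le1}\|gv\|_{\infty\to1},
\]
where $gv$ is the pointwise product. The multiplier norm $\mult\cdot$ is submultiplicative, so $\mult{e^{ig}}\le e^{\mult g}$. A product $p(x)p'(y)$ has multiplier norm at most $\|p\|_\infty\|p'\|_\infty$. A kernel satisfies $\op v^4\le t(C_4,v)\le\|v\|_\infty^3\|v\|_{\infty\to1}$. Hence
\begin{equation}\label{eq:norms}
\gcut{W-W'}\le\gop{W-W'}\le D_2(W,W'),\qquad \gop{W-W'}^4\le C\gcut{W-W'}.
\end{equation}

\begin{lemma}[Concentration]\label{lem:conc}
Let $Y$ be a continuous $\Mc_n$-valued process with independent entries. Suppose that $Y_e(t)-Y_e(t')$ has sub-Gaussian norm at most $K|t-t'|^{1/2}$. Let $W(t)\in\Wf$ be the $n$-step kernel with values $\Law Y_e(t)$. For every $x\ge0$, with probability at least $1-e^{-x^2}$,
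\[
\sup_{t\le T}\gop{Y(t)-W(t)}\le C\big(n^{-1/2}+x/n\big).
\]
\end{lemma}

\begin{proof}
Let $A(\psi,t)$ be the symmetric matrix with entries $\psi(Y_e(t))-\E\psi(Y_e(t))$. Its kernel has operator norm $\|A\|/n$, where $\|A\|$ is the spectral norm. Give $\Lc\times[0,T]$ the metric $\varrho=\|\psi-\psi'\|_\infty+|t-t'|^{1/2}$. The entries of $A(\psi,t)-A(\psi',t')$ are independent and centred, with sub-Gaussian norm at most $C\varrho$. The spectral norm of such a matrix is at most $C\varrho(\sqrt n+u)$ with probability at least $1-4e^{-u^2}$ \cite[Corollary 4.4.8]{Ver}. The same holds for $A(\psi,t)$ with $1$ in place of $\varrho$.

The space $\Lc\times[0,T]$ has a $2^{-k}$-net with at most $\exp(C2^k)$ points. Link each point of the $k$th net to a nearest point of the previous net. Apply the bound to all these links, and to the points of the first net, with $u=x+C'2^{k/2}$. For $C'$ large the failure probabilities sum to at most $e^{-x^2}$. Otherwise continuity gives $\sup\|A\|\le C\sum_k2^{-k}(\sqrt n+x+2^{k/2})\le C(\sqrt n+x)$.
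\end{proof}

The order $n^{-1/2}$ cannot be improved for any $W$ that is not Dirac-valued.

\begin{proposition}\label{prop:lower}
Let $V(W)=\int\Var W(x,y)\dd x\dd y$. Then $\Dl(X,W)\ge cV(W)n^{-1/2}$ for all $X\in\Mc_n$ and $W\in\Wf$, where $c$ is absolute.
\end{proposition}

\begin{proof}
Fix $\varphi,\varphi'\in\Tc$, and let $A_i$ be the preimage under $\varphi$ of the $i$th grid interval. Let $\mu_{ij}$ be the average of $W^{\varphi'}$ over $A_i\times A_j$. For $\psi_1(z)=z$ and $\psi_2(z)=z^2/2$, put $a^{(l)}_{ij}=\psi_l(X_{ij})-\int\psi_l\dd\mu_{ij}$. Then $\Var\mu_{ij}\le2|a^{(1)}_{ij}|+2|a^{(2)}_{ij}|$. The variance is concave, so one of the two matrices, say $a$, has $n^{-2}\sum|a_{ij}|\ge V(W)/4$. By Khintchine's inequality,
\[
\max_{\epsilon,\epsilon'\in\{\pm1\}^n}n^{-2}\sum_{i,j}\epsilon_i\epsilon'_ja_{ij}\ge cn^{-2}\sum_i\Big(\sum_ja_{ij}^2\Big)^{1/2}\ge cn^{-5/2}\sum_{i,j}|a_{ij}|.
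\]
The left side is at most $4\gcut{X^\varphi-W^{\varphi'}}$.
\end{proof}

Let $F$ be a finite simple graph with two non-adjacent roots $1,2$. Let each edge $ij$ be decorated by a Lipschitz function $F_{ij}\colon I\to\R$. Its \emph{rooted density} is
\[
t_{x_1,x_2}(F,W)=\int\prod_{ij\in E(F)}\Gamma(F_{ij},W)(x_i,x_j)\prod_{i\ne1,2}\mathrm dx_i .
\]

\begin{definition}\label{def:poly}
A drift is \emph{polynomial} if $b(z,W)=\sum_{k=1}^mf_k(z)g_k(W)$, where each $f_k$ is Lipschitz and $g_k(W)(x,y)=t_{x,y}(F_k,W)+t_{y,x}(F_k,W)$ for a rooted decorated graph $F_k$.
\end{definition}

Suppose that $\Hc$ is a linear combination of decorated densities $w\mapsto\int\prod_{ij}F_{ij}(w(x_i,x_j))$, where the $F_{ij}$ have Lipschitz derivatives. Differentiating one edge at a time gives $-D\Hc(w)(x,y)=b(w(x,y),w)(x,y)$ for a polynomial drift $b$. Ordinary homomorphism densities are the case $F_{ij}(z)=z$. The next lemma is a rooted form of the counting lemma \cite[Chapter 10]{Lov}.

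\begin{lemma}\label{lem:root}
The rooted density $g(W)=t_{\cdot,\cdot}(F,W)$ satisfies
\begin{gather*}
\|g(W)-g(W')\|_2\le C\gop{W-W'},\qquad \|g(W)-g(W')\|_1\le C\gcut{W-W'},\\
\mult{g(W)}\le C,\qquad \mult{g(W)-g(W')}\le C\max_{ij}\|\Gamma(F_{ij},W)-\Gamma(F_{ij},W')\|_\infty .
\end{gather*}
\end{lemma}

\begin{proof}
Replace $W$ by $W'$ one edge at a time. Each term has one edge $ij$ that carries $v=\Gamma(F_{ij},W)-\Gamma(F_{ij},W')$, and we may assume that $j$ is not a root. Integrate this term against a test function $u(x_1,x_2)$, and fix all variables except $x_i$ and $x_j$. Since $F$ is simple, every factor other than $v$ depends on at most one of them.

The integral over $x_i,x_j$ is therefore at most $C\|u\|_\infty\|v\|_{\infty\to1}$. It is also at most $C\op v$ times the $L^2(\mathrm dx_i)$ norm of $u$. Integrating over the other variables gives the first line, by duality.

For the second line, fix the non-root variables. The roots are not adjacent, so the integrand has the form $p(x_1)p'(x_2)$. The same is true of each term in the telescoping sum. Now average.
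\end{proof}

\section{Dynamics}

\subsection{The Skorokhod map}

Let $\Lambda$ be the Skorokhod map for $I$, acting on c\`adl\`ag paths. It is $4$-Lipschitz for the uniform norm \cite[Corollary 1.6]{KLRS}. On a step path, it adds each jump and then projects onto $I$.

A \emph{field} is a jointly measurable pair of drift and diffusion coefficients $\Xi_t(z)(x,y)$, symmetric in $(x,y)$, bounded by $K$ and $K$-Lipschitz in $z$. For each $(x,y)$, solve the reflected equation with these coefficients and initial law $W(0)(x,y)$. The laws of the solutions form a curve $W$ in $\Wf$, which we call the \emph{flow} of the field. We use two standard estimates.

First, restart a solution at time $t'$ and use the Lipschitz property of $\Lambda$. This shows that its increments have sub-Gaussian norm at most $C|t-t'|^{1/2}$. In particular, flows are uniformly $\frac12$-H\"older in $D_2$.

Second, drive two solutions by the same Brownian motion. The reflection terms contribute non-positively to $\mathrm d(X-X')^2$. It\^o's formula and Gr\"onwall's inequality then give, for the flows of two fields,
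\begin{equation}\label{eq:basic}
D_2^2(W(t),W'(t))\le CD_2^2(W(0),W'(0))+C\int_0^t\!\!\int\sup_z|\Xi_u(z)-\Xi'_u(z)|^2\dd x\dd y\dd u .
\end{equation}

\subsection{The McKean--Vlasov limit}

Write $\Xi=(b,\Sigma)$ and $d_\Xi(W,W')=\|\sup_z|\Xi(z,W)-\Xi(z,W')|\|_2$.

\begin{assumption}\label{as:coef}
There is $K<\infty$ such that the following hold.
\begin{enumerate}
\item[(a)] $\Xi(z,W)(x,y)$ is bounded by $K$ and is $K$-Lipschitz in $z$.
\item[(b)] $d_\Xi(W,W')\le KD_2(W,W')$.
\item[(c)] $d_\Xi(W_n,W)\to0$ whenever $\gcut{W_n-W}\to0$.
\item[(d)] $\Xi(z,W)$ is $n$-step whenever $W$ is.
\end{enumerate}
\end{assumption}

Condition (d) gives meaning to \eqref{eq:matrix}. We call $\Xi$ \emph{equivariant} if $\Xi(z,W^\varphi)=\Xi(z,W)^\varphi$ for all $\varphi\in\Tc$. Equivariance implies (d). To see this, let $\varphi$ be the doubling map on each grid interval, so that $\varphi\times\varphi$ is ergodic on each cell. By \eqref{eq:norms}, both (b) and (c) follow from
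\begin{equation}\label{eq:oplip}
d_\Xi(W,W')\le K\gop{W-W'}.
\end{equation}
By Lemma~\ref{lem:root}, a polynomial drift with constant $\Sigma$ is equivariant and satisfies (a) and \eqref{eq:oplip}.

\begin{remark}\label{rem:old}
Assumption 1 of \cite{APST} asks that $\|\Xi(z,W)-\Xi(z,W')\|_\infty\le\kappa\gcut{W-W'}$, and uses (d) for matrices implicitly. This forces every $\Xi(z,W)$ to be a constant kernel. Indeed, let $X\in\Mc_m$ and let $n$ be coprime to $m$. Then $X$ is within $O(m/n)$ of some $X'\in\Mc_n$ in $\gcut\cdot$. Each interior line of the $m$-grid cuts through cells of the $n$-grid, on which $\Xi(z,X')$ is constant. So the values of $\Xi(z,X)$ on neighbouring cells differ by $O(m/n)$. Letting $n\to\infty$ shows that $\Xi(z,X)$ is constant. Matrices are dense in $\Wf$ for $\gcut\cdot$, as one sees by averaging over cells and sampling. The claim follows.

Thus that hypothesis implies Assumption~\ref{as:coef} and \eqref{eq:oplip}. It fails for \eqref{eq:mantel}, although \cite{APST} lists homomorphism densities among its examples.
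\end{remark}

\begin{proposition}\label{prop:cont}
Under Assumption~\ref{as:coef}, equation \eqref{eq:mv} has a unique solution for each $W(0)\in\Wf$. It is $n$-step if $W(0)$ is. If $\Xi$ is equivariant, then $W^\varphi$ is the solution from $W(0)^\varphi$. If $W_n$ and $W$ are solutions with $\gcut{W_n(0)-W(0)}\to0$, then $\sup_{t\le T}\gcut{W_n(t)-W(t)}\to0$.
\end{proposition}

\begin{proof}
A solution is a curve $W$ that equals the flow of the field $\Xi(\cdot,W(t))$. By \eqref{eq:basic} and (b), Picard iteration converges in $\sup_tD_2$ and the fixed point is unique. The iterates preserve step kernels, and the statement about $W^\varphi$ follows from uniqueness.

For the last statement, let $\widetilde W_n$ be the flow of $\Xi(\cdot,W(t))$ started from $W_n(0)$. Fix $t$ and $\psi\in\Lc$. Let $\Phi_{x,y}(z)$ be the expectation of $\psi(X(t))$ for this field at $(x,y)$, given $X(0)=z$. Then $(x,y)\mapsto\Phi_{x,y}$ is a bounded measurable map into $C(I)$ that does not depend on $n$, and
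\[
\big(\Gamma(\psi,\widetilde W_n(t))-\Gamma(\psi,W(t))\big)(x,y)=\int\Phi_{x,y}\dd\big(W_n(0)-W(0)\big)(x,y).
\]
Approximate $\Phi$ within $\eps$ in $L^1([0,1]^2;C(I))$ by a finite sum $\sum_j1_{S_j\times S_j'}\psi_j$ with Lipschitz $\psi_j$. The cut norm of the display is then at most $2\eps+\sum_j\|\psi_j\|_{\rm BL}\gcut{W_n(0)-W(0)}$. So it tends to zero. Since $\Lc$ is compact and the flows are equicontinuous, $\sup_t\gcut{\widetilde W_n(t)-W(t)}\to0$.

Finally, \eqref{eq:basic} and (b) give
\[
D_2^2(W_n(t),\widetilde W_n(t))\le C\int_0^tD_2^2(W_n(u),\widetilde W_n(u))\dd u+C\int_0^Td_\Xi^2(\widetilde W_n(u),W(u))\dd u .
\]
The last integral tends to zero by (c) and bounded convergence. Apply Gr\"onwall's inequality.
\end{proof}

\begin{theorem}\label{thm:main}
Suppose Assumption~\ref{as:coef} holds. Let $X_n$ solve \eqref{eq:matrix} from a deterministic $X_n(0)$, and let $W$ solve \eqref{eq:mv}.
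\begin{enumerate}
\item If $\gcut{X_n(0)-W(0)}\to0$, then $\sup_{t\le T}\gcut{X_n(t)-W(t)}\to0$ almost surely.
\item If $\Xi$ is equivariant, then $\sup_{t\le T}\Dl(X_n(t),W(t))\to0$ almost surely if and only if $\Dl(X_n(0),W(0))\to0$.
\end{enumerate}
\end{theorem}

Random initial conditions are covered by conditioning on them.

\begin{theorem}\label{thm:rate}
Suppose Assumption~\ref{as:coef} and \eqref{eq:oplip} hold. Let $X_n(0)$ have independent, possibly deterministic, entries. Let $W_n$ solve \eqref{eq:mv} from the $n$-step kernel of their laws. For every $x\ge0$, with probability at least $1-2e^{-x^2}$,
\[
\sup_{t\le T}\gcut{X_n(t)-W_n(t)}\le\sup_{t\le T}\gop{X_n(t)-W_n(t)}\le C\big(n^{-1/2}+x/n\big).
\]
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:rate}]
In both cases let $W_n$ be as in Theorem~\ref{thm:rate}. Let $\bar X_n$ solve \eqref{eq:matrix} with the same initial value and Brownian motions, but with $W_n(t)$ as the second argument of $b$ and $\Sigma$. Its entries are independent, and their laws are the values of $W_n(t)$. By Lemma~\ref{lem:conc}, with probability at least $1-e^{-x^2}$,
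\begin{equation}\label{eq:bar}
\sup_{t\le T}\gop{\bar X_n(t)-W_n(t)}\le C(n^{-1/2}+x/n).
\end{equation}

Put $U=\|X_n-\bar X_n\|_2^2$. By (b), $d_\Xi(X_n,W_n)\le KU^{1/2}+d_\Xi(\bar X_n,W_n)$. It\^o's formula and the sign of the reflection terms give
\[
U(t)\le C\int_0^t\big(U+d_\Xi^2(\bar X_n,W_n)\big)\dd u+M(t).
\]
Here $M$ is a continuous martingale. Since $\Sigma$ is bounded and $\nu_e\le2n^{-2}$, we have $\mathrm d\langle M\rangle\le Cn^{-2}U\dd t$. By the exponential supermartingale inequality, with probability at least $1-e^{-x^2}$ we have $M\le\frac{n^2}2\langle M\rangle+x^2/n^2$ at all times. On this event Gr\"onwall's inequality yields
\begin{equation}\label{eq:U}
\sup_{t\le T}U(t)\le C\int_0^Td_\Xi^2(\bar X_n(u),W_n(u))\dd u+Cx^2/n^2 .
\end{equation}
Theorem~\ref{thm:rate} follows from \eqref{eq:bar}, \eqref{eq:U}, \eqref{eq:oplip} and \eqref{eq:norms}.

For Theorem~\ref{thm:main} take $x=\sqrt n$. Almost surely, \eqref{eq:bar} and \eqref{eq:U} hold for all large $n$. In case (1), Proposition~\ref{prop:cont} and \eqref{eq:bar} show that $W_n$ and $\bar X_n$ both converge to $W$ in $\gcut\cdot$, uniformly in time. By (c) and bounded convergence, the right side of \eqref{eq:U} tends to zero. This proves (1).

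For (2), note that $\Dl(X,W)=\inf_\varphi\gcut{X^\varphi-W}$ for a matrix $X$. Indeed, if $W$ is a step kernel, then $\gcut{X^\varphi-W^{\varphi'}}$ depends only on the measures of the intersections of the two partitions. Any such array of measures can be realized with $\varphi'=\mathrm{id}$. A general $W$ is a $D_2$-limit of step kernels.

So we can choose $\varphi_n$ with $\gcut{X_n(0)^{\varphi_n}-W(0)}\to0$. As before, $W_n^{\varphi_n}$ and $\bar X_n^{\varphi_n}$ converge to $W$. By equivariance $d_\Xi(\bar X_n,W_n)=d_\Xi(\bar X_n^{\varphi_n},W_n^{\varphi_n})$, and we conclude in the same way. The converse is the case $t=0$.
\end{proof}

\begin{remark}
Condition (c) cannot be dropped. Take $b(z,W)=\E W-z$ and $\Sigma=0$, which satisfy the other conditions. Every $X_n$ is then constant in time. The solution of \eqref{eq:mv} from $W(0)\equiv\frac12(\delta_0+\delta_1)$ is not, since it tends to $\delta_{1/2}$.
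\end{remark}

\begin{remark}
For i.i.d.\ initial entries, $W_n$ does not depend on $n$. If also $\Sigma\equiv\sigma$, then by \eqref{eq:basic} it is within $C\sigma$ of the noiseless solution. The squared distance from $X_n$ to the noiseless solution is thus at most $C(n^{-1}+\sigma^2)$, with probability at least $1-2e^{-n}$. This is the quantity estimated in \cite[Proposition 3.7]{APST}.
\end{remark}

\subsection{Dependence on the initial condition}

\begin{theorem}\label{thm:stab}
Let $b$ be a polynomial drift and $\Sigma\equiv\sigma$. Let $W,W'$ solve \eqref{eq:mv}, and put $D(t)=\gcut{W(t)-W'(t)}$ and $\delta=D(0)$.
\begin{enumerate}
\item If $\sigma>0$, then $D(t)\le2e^{C(1+\sigma^{-2})t}\delta$ for all $t$, where $C$ depends only on $b$.
\item If $\sigma=0$, then $\sup_{t\le T}D(t)\le C/\log(e/\delta)$.
\end{enumerate}
Both statements remain true with $\Dl$ in place of $\gcut\cdot$. The second is sharp:
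\begin{enumerate}
\item[(3)] Let $\sigma=0$ and $b=-D\Hc(\E W)$, with $\Hc$ as in \eqref{eq:mantel}. For every small $\eta>0$ there are matrices $W(0),W'(0)$ with $\delta\le\eta$ and $\sup_{t\le T}\Dl(W(t),W'(t))\ge c/\log(1/\eta)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove (1) here, and (2) and (3) in Section~\ref{sec:noiseless}. The statements for $\Dl$ follow by equivariance.

Let $P_\tau$ be the semigroup of $\sigma B$ reflected in $I$. It acts by extending $\psi$ to an even $2$-periodic function and convolving with a Gaussian. So for $\psi\in\Lc$ we have $P_\tau\psi\in\Lc$ and $|(P_\tau\psi)''|\le1/(\sigma\sqrt\tau)$, and $(P_\tau\psi)'$ vanishes at $0$ and $1$. It\^o's formula for $P_{t-u}\psi(X(u))$ gives
\[
\Gamma(\psi,W(t))=\Gamma(P_t\psi,W(0))+\sum_k\int_0^tg_k(W(u))\,\Gamma(\chi_{k,t-u},W(u))\dd u,
\]
where $\chi_{k,\tau}=f_k\,(P_\tau\psi)'$. We have $\|\chi_{k,\tau}\|_\infty\le C$ and $\|\chi_{k,\tau}\|_{\rm BL}\le C(1+\sigma^{-1}\tau^{-1/2})$.

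Subtract the same identity for $W'$. The integrand becomes
\[
g_k(W)\big(\Gamma(\chi,W)-\Gamma(\chi,W')\big)+\big(g_k(W)-g_k(W')\big)\Gamma(\chi,W').
\]
Use the multiplier bound of Lemma~\ref{lem:root} on the first term and the $L^1$ bound on the second. This gives
\[
D(t)\le\delta+C\int_0^t\big(1+\sigma^{-1}(t-u)^{-1/2}\big)D(u)\dd u .
\]
For $\lambda=C'(1+\sigma^{-2})$ with $C'$ large, $C\int_0^\infty(1+\sigma^{-1}\tau^{-1/2})e^{-\lambda\tau}\dd\tau\le\frac12$. Hence $\sup_te^{-\lambda t}D(t)\le2\delta$.
\end{proof}

\begin{corollary}[Exact order of the error]\label{cor:exact}
Let $b$ be a polynomial drift and $\Sigma\equiv\sigma>0$. Let $X_n(0)$ be deterministic, and put $\delta_n=\Dl(X_n(0),W(0))$. With probability at least $1-2e^{-n}$,
\[
c\,(\delta_n+n^{-1/2})\le\sup_{t\le T}\Dl(X_n(t),W(t))\le C\,(\delta_n+n^{-1/2}).
\]
The constants depend only on $b$, $\sigma$ and $T$, and the lower bound holds surely. If $\sigma=0$, the supremum is at most $C/\log(e/\delta_n)$, and this cannot be improved in general.
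\end{corollary}

\begin{proof}
The upper bound combines Theorems~\ref{thm:rate} and~\ref{thm:stab}(1). The lower bound $\delta_n$ comes from $t=0$. From any starting point, reflected Brownian motion lies in each of $[0,\frac13]$ and $[\frac23,1]$ at time $T$ with probability at least $c$. By Girsanov's theorem and the Cauchy--Schwarz inequality, this remains true with a bounded drift. So $V(W(T))\ge c$, and Proposition~\ref{prop:lower} applies. If $\sigma=0$, then $X_n$ itself solves \eqref{eq:mv}, and we use Theorem~\ref{thm:stab}(2) and (3).
\end{proof}

\subsection{Analysis of the Metropolis chain}

\begin{assumption}\label{as:H}
The Hamiltonian $\Hc\colon\Wc\to\R$ satisfies $\Hc(w^\varphi)=\Hc(w)$ for all $\varphi\in\Tc$. It has a derivative $D\Hc$ with respect to the $L^2$ inner product, and
\[
\|D\Hc(u)\|_\infty\le K,\qquad\|D\Hc(u)-D\Hc(v)\|_2\le K\|u-v\|_2 .
\]
\end{assumption}

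This is the Fr\'echet-like derivative of \cite{OPST}. It satisfies $D\Hc(w^\varphi)=D\Hc(w)^\varphi$. This is clear for invertible $\varphi$, and the general case follows by approximation in $L^2$. In particular, $D\Hc(q)$ is a matrix whenever $q$ is. The Langevin diffusion on $\Mc_r$ is
\begin{equation}\label{eq:langevin}
\mathrm dX=-D\Hc(X)\dd t+\sigma\dd B+\mathrm dL^--\mathrm dL^+,\qquad X(0)=q_0 .
\end{equation}

\begin{theorem}\label{thm:metro}
Suppose Assumption~\ref{as:H} holds. Let $r,n\ge2$, $s\ge1$, $\ell\ge0$ and $\theta>0$ be arbitrary, subject only to $\sigma\le\sigma_0$ in \eqref{eq:param}. For every $q_0$, the chain and the diffusion \eqref{eq:langevin} can be coupled so that
\[
\E\sup_{t\le T}\|q_{\lfloor t/h\rfloor}-X(t)\|_2^2\le\frac{Ce^{C_K\alpha}}r .
\]
Here $C_K$ depends only on $K$, and $C$ only on $K$, $T$ and $\sigma_0$.
\end{theorem}

The idea is that the chain is exactly the Skorokhod reflection of a free random walk from which the rejected proposals have been erased. The erased steps produce the drift, except when many coordinates are near the boundary. We control the time for which this happens through the total amount of reflection, which needs no added noise.

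Write $A\lesssim B$ for $A\le Ce^{C_K\alpha}B$. From $\gamma^2\le\sigma^2h$ we get $\theta\ge r^2/\sigma_0^2$. Therefore
\begin{equation}\label{eq:sizes}
n^{-2}\le\gamma=\alpha/\theta\lesssim r^{-2},\qquad h/\gamma=\alpha/r^2\lesssim r^{-2},\qquad h\lesssim r^{-4}.
\end{equation}

Consider one proposal $q'$ from a state $q$. Each coordinate makes $s$ independent steps $\pm1/N_e$ and is projected onto $I$ after each. Let $S_e$ be the sum of these steps, and write $q'-q=S+R$, so that $R$ is the net reflection. Put
\[
\rho=1-e^{-\theta(\Hc(q')-\Hc(q))^+},\qquad f(q)=\gamma^{-1}\E\|R\|_1,\qquad\Psi(q)=\sum_e\nu_eq_e(1-q_e).
\]
Thus $\rho$ is the probability of rejection, given the proposal. We write $\sum'$ for a sum over off-diagonal $e$. The following lemma is proved in Section~\ref{sec:onestep}.

\begin{lemma}\label{lem:step}
For every state $q$:
\begin{enumerate}
\item $\sum'\nu_e\big(\E[\rho S_e]-hD\Hc(q)_e\big)^2\lesssim h^2\big(rf(q)+r^{-2}\big)$;
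\item $\E[\rho\|S\|_2^2]\lesssim h\big(f(q)+r^{-1}\big)$;
\item $\E[\Psi(q_{k+1})-\Psi(q_k)\mid q_k=q]\ge e^{-C_K\alpha}\gamma f(q)-Ch$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:metro}]
\emph{Step 1: time near the boundary.} Let $m=\lceil T/h\rceil$, so that $mh\lesssim1$. Sum Lemma~\ref{lem:step}(3) over $k<m$, and use $0\le\Psi\le\frac14$ and \eqref{eq:sizes}. This gives
\begin{equation}\label{eq:occ}
h\sum_{k<m}\E f(q_k)\lesssim h/\gamma\lesssim r^{-2}.
\end{equation}

\emph{Step 2: the coupling.} Spread the $s+\ell$ base steps of iteration $k$ evenly over $(kh,(k+1)h]$. Let $Z_e$ be the free walk made of all these steps. Off the diagonal, $Z_e(t)=n^{-2}\mathsf S_e(\lfloor\sigma^2n^4t\rfloor)$ for a simple random walk $\mathsf S_e$.

By the Koml\'os--Major--Tusn\'ady theorem \cite{KMT}, a simple random walk and a Brownian motion can be coupled so that their maximal distance up to time $N$ has second moment $O(\log^2(2+N))$. Do this independently for each off-diagonal $e$. After Brownian scaling,
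\begin{equation}\label{eq:kmt}
\E\sup_{t\le T}|Z_e-\sigma B_e|^2\le Cn^{-4}\log^2(2+T\sigma_0^2n^4)\lesssim r^{-2}.
\end{equation}
Build the chain from the walks $Z_e$ and independent uniform variables for the acceptance decisions. Build $X$ from the $B_e$.

Let $Y_e$ be $Z_e$ with the steps of all rejected proposals set to zero. Then
\[
q_{k,e}=\Lambda(q_{0,e}+Y_e)(kh),\qquad X_e=\Lambda\Big(q_{0,e}-\int_0^\cdot D\Hc(X)_e\dd u+\sigma B_e\Big).
\]
Let $\zeta_e$ be the largest oscillation of $Z_e$ on an interval $[kh,(k+1)h]$ with $k\le m$. Doob's inequality for fourth moments gives $\E\zeta_e^2\le C((m+1)h^2)^{1/2}\lesssim r^{-2}$.

\emph{Step 3: the rejected proposals.} Let $S_k$ be the free increment of the $k$th proposal, and let $J_k$ indicate its rejection. Condition on the past of the chain to write
\[
\sum_{k<j}J_kS_k=M_j+\sum_{k<j}\big(hD\Hc(q_k)+\epsilon_k\big).
\]
Here $M$ is a martingale, and $\epsilon_k$ is the error estimated in Lemma~\ref{lem:step}(1). Doob's inequality, Lemma~\ref{lem:step} and \eqref{eq:occ} give
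\begin{gather*}
\E{\sum}'\nu_e\max_{j\le m}M_{j,e}^2\le4\sum_{k<m}\E[J_k\|S_k\|_2^2]\lesssim r^{-1},\\
\E{\sum}'\nu_e\max_{j\le m}\Big|\sum_{k<j}\epsilon_{k,e}\Big|^2\le m\sum_{k<m}\E{\sum}'\nu_e\epsilon_{k,e}^2\lesssim r^{-1}.
\end{gather*}

\emph{Step 4: conclusion.} The path $Y_e(t)$ differs from $Z_e(t)-\sum_{k<\lfloor t/h\rfloor}J_kS_{k,e}$ by at most $\zeta_e$. Also $\sum_{k<\lfloor t/h\rfloor}hD\Hc(q_k)$ differs from $\int_0^tD\Hc(q_{\lfloor u/h\rfloor})\dd u$ by at most $Kh$. Put
\[
U(t)=r^{-1}+{\sum}'\nu_e\sup_{u\le t}|q_{\lfloor u/h\rfloor,e}-X_e(u)|^2 .
\]
The diagonal has total weight $1/r$, so $\sup_{u\le t}\|q_{\lfloor u/h\rfloor}-X(u)\|_2^2\le U(t)$. The Lipschitz properties of $\Lambda$ and $D\Hc$ give $U(t)\le\mathcal E+C\int_0^tU$. The random variable $\mathcal E$ collects the errors of Steps 2 and 3, and $\E\mathcal E\lesssim r^{-1}$. Gr\"onwall's inequality finishes the proof.
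\end{proof}

To pass to the limit, we show that no separate cut-norm hypothesis on $D\Hc$ is needed.

\begin{lemma}\label{lem:DH}
If $\Hc$ satisfies Assumption~\ref{as:H} and is $\delta_\square$-continuous, then $b(z,W)=-D\Hc(\E W)$ with constant $\Sigma$ is equivariant and satisfies Assumption~\ref{as:coef}.
\end{lemma}

\begin{proof}
Only (c) needs proof. The space of graphons is compact \cite[Chapter 9]{Lov}, so $\Hc$ has a modulus of continuity $\omega$ for $\cut\cdot$. Let $\eps<\frac12$, let $v$ be a kernel with $|v|\le1$, and put $u^\eps=(1-2\eps)u+\eps$. Then $u^\eps+\eps v\in\Wc$ and
\[
\Hc(u^\eps+\eps v)-\Hc(u^\eps)=\eps\langle D\Hc(u),v\rangle+O(\eps^2).
\]
Subtract the same identity for $u'$ and take the supremum over $v$. We obtain
\[
\|D\Hc(u)-D\Hc(u')\|_1\le2\omega(\cut{u-u'})/\eps+C\eps .
\]
Since $D\Hc$ is bounded, it follows that $D\Hc$ is continuous from $\cut\cdot$ to $L^2$.
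\end{proof}

\begin{corollary}[Joint limit]\label{cor:joint}
Let $\Hc$ and $b$ be as in Lemma~\ref{lem:DH}, or as in the paragraph after Definition~\ref{def:poly}. Let $r\to\infty$, and let $n,s,\ell,\theta$ depend on $r$ in any way such that
\[
\sigma\to\sigma_*\in[0,\infty),\qquad\alpha\le\frac{\log r}{2C_K},\qquad\delta_r:=\Dl(q_0,W(0))\to0 .
\]
Let $W$ solve \eqref{eq:mv} with $\Sigma\equiv\sigma_*$. Then, in probability,
\[
\sup_{t\le T}\Dl\big(q_{\lfloor t/h\rfloor},W(t)\big)\to0,\qquad\sup_{t\le T}\delta_\square\big(G_{\lfloor t/h\rfloor},\E W(t)\big)\to0 .
\]
If $b$ is polynomial, $\sigma=\sigma_*>0$ and $\alpha$ is bounded, then the first supremum has expectation of exact order $\delta_r+r^{-1/2}$.
\end{corollary}

\begin{proof}
Equation \eqref{eq:langevin} is \eqref{eq:matrix} for this $b$. Replacing $\sigma$ by $\sigma_*$ changes its solution by $O(|\sigma-\sigma_*|)$ in the norm $(\E\sup_t\|\cdot\|_2^2)^{1/2}$. So the first limit follows from Theorems~\ref{thm:metro} and~\ref{thm:main}. The rate follows from Theorem~\ref{thm:metro} and Corollary~\ref{cor:exact}, whose lower bound uses only that the process is matrix-valued.

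For the second limit, note that the transitions commute with permutations of the vertex pairs inside each block. Given $q_k$, the graph $G_k$ is therefore uniform among the graphs with those densities. Consider the number of edges between two fixed vertex sets. Hoeffding's inequality holds for sampling without replacement \cite[Theorem 4]{Hoe}. So this number deviates from its conditional mean by $u(nr)^2$ with probability at most $2e^{-cu^2(nr)^2}$. There are $4^{nr}$ pairs of sets and at most $T\sigma^2n^4+1$ values of $k$. Hence $\max_{k\le T/h}\cut{G_k-q_k}\le C(nr)^{-1/2}$ with probability at least $1-e^{-nr}$.
\end{proof}

\begin{remark}
If $\sigma_*=0$ and $W(0)\in\Wc$, then $W$ is the gradient flow of \cite{OPST}. The scaling in \cite{APST} is $\theta=\beta/(r^2\gamma)$, for which $\alpha=\beta/r^2$ and $h=\beta\gamma/r^4$. With $\ell=0$ it gives $\sigma^2=\gamma r^4/\beta$. So the true chain converges to the gradient flow along every sequence with $r\to\infty$ and $\gamma r^4\to0$. If $\gamma r^4$ has a positive limit, the true chain converges to the curve with noise.
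\end{remark}

\begin{corollary}[Convergence to equilibrium]\label{cor:mix}
In Theorem~\ref{thm:metro}, let $\ell=0$. Suppose that $\langle D\Hc(u)-D\Hc(v),u-v\rangle\ge\lambda\|u-v\|_2^2$ for some $\lambda>0$. Then, for all $q_0$ and all $k\ge0$,
\[
\mathbb W_2(\Law q_k,Q)\le e^{-\lambda hk}+Ce^{C_K\alpha}r^{-1/2}.
\]
Here $\mathbb W_2$ is taken with respect to $\|\cdot\|_2$, and $C$ also depends on $\lambda$.
\end{corollary}

\begin{proof}
By \eqref{eq:sizes} we may assume $h\le1$, since otherwise the bound is trivial. Let $P$ be the transition kernel, and let $\eps^2$ be the bound of Theorem~\ref{thm:metro} for $T=2$. Two solutions of \eqref{eq:langevin} with the same noise approach each other at rate $\lambda$. Since $QP=Q$, it follows that
\[
\mathbb W_2(\mu P^j,Q)\le e^{-\lambda hj}\mathbb W_2(\mu,Q)+2\eps\qquad\text{whenever }hj\le2 .
\]
Iterate this in blocks of length $\lceil1/h\rceil$, with one shorter block at the end.
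\end{proof}

The condition $\alpha\le c\log r$ in Corollary~\ref{cor:joint} is optimal up to the value of $c$.

\begin{proposition}\label{prop:freeze}
Let $\Hc(w)=\int w$, $\ell=0$ and $q_0=0$. Let $\theta=r^2/\sigma^2$ with $\sigma>0$ fixed. If $600\log r\le\alpha\le r$, then the probability that the chain moves in its first $T/h$ iterations tends to zero as $r\to\infty$. The solution of \eqref{eq:mv}, on the other hand, has $\E W(t)>0$ for all $t>0$.
\end{proposition}

\begin{proof}
A proposal from $0$ is accepted with probability $\prod_e\E e^{-\theta\nu_eq'_e}$. For off-diagonal $e$, the Paley--Zygmund inequality gives $\mathbb P(S_e\ge\gamma/2)\ge3/32$. Also $q_e'\ge S_e$ unless the walk reaches $1$, which has probability $O(\gamma^2)=o(1)$. So for large $r$ each off-diagonal factor is at most
\[
1-\tfrac1{16}\big(1-e^{-\alpha/r^2}\big)\le e^{-\alpha/(32r^2)}.
\]
There are at least $r^2/4$ such factors, so the acceptance probability is at most $e^{-\alpha/128}\le r^{-4.5}$. The number of iterations is $T/h=Tr^4/(\alpha\sigma)^2$, and a union bound proves the first claim. The second holds because \eqref{eq:mv} is here a reflected Brownian motion with constant drift.
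\end{proof}

\section{Remaining proofs}

\subsection{The noiseless flow}\label{sec:noiseless}

\begin{proof}[Proof of Theorem~\ref{thm:stab}(2)]
Let $\widetilde W$ be the flow of the field $b(\cdot,W(t))$ started from $W'(0)$. Compare the two reflected ordinary differential equations at each $(x,y)$, and use the $L^1$ bound of Lemma~\ref{lem:root}. This gives $\gcut{\widetilde W(t)-W'(t)}\le C\int_0^tD$. We claim that for $0<\eps<\frac12$ and $t\le T$,
\begin{equation}\label{eq:claim}
\gcut{\widetilde W(t)-W(t)}\le C\eps+e^{C/\eps}\delta .
\end{equation}
For small $\delta$, the theorem follows by taking $\eps=2C/\log(1/\delta)$ and applying Gr\"onwall's inequality. For other $\delta$ it is trivial.

\emph{Step 1: a Lipschitz functional.} Fix $t$ and $\psi\in\Lc$, and let $K_1$ bound all the $g_k$. Let $\mathcal G$ be the set of paths $G\colon[0,T]\to\R^m$ that start at $0$ and have $K_1$-Lipschitz coordinates. For $z_0\in I$ and $G\in\mathcal G$, let $z$ solve $z=\Lambda(z_0+\sum_k\int_0^\cdot f_k(z)\dd G_k)$, and put $\Phi(z_0,G)=\psi(z(t))$.

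The paths $z$ are uniformly Lipschitz. Integration by parts therefore gives $|\int f_k(z)\dd(G_k-G'_k)|\le C\|G-G'\|_\infty$. By Gr\"onwall's inequality, $\Phi$ is $C$-Lipschitz for $|z_0-z_0'|+\|G-G'\|_\infty$. With $G^{x,y}_k=\int_0^\cdot g_k(W(u))(x,y)\dd u$, we have
\begin{equation}\label{eq:rep}
\big(\Gamma(\psi,W(t))-\Gamma(\psi,\widetilde W(t))\big)(x,y)=\int\Phi(\cdot,G^{x,y})\dd\big(W(0)-W'(0)\big)(x,y).
\end{equation}

\emph{Step 2: finitely many coordinates.} We use the Faber--Schauder coefficients of $G$. Those of level $0$ are the numbers $G_k(T)$. Those of level $j\ge1$ are the numbers $G_k(\frac{u+u'}2)-\frac12(G_k(u)+G_k(u'))$, for the dyadic intervals $[u,u']$ of length $2^{1-j}T$. Level $j$ has at most $m2^j$ coefficients.

Since $\sigma=0$, each $\Gamma(F_{ij},W(u))$ is Lipschitz in $u$ for the supremum norm. By Lemma~\ref{lem:root}, $g_k(W(u))$ is Lipschitz in $u$ for $\mult\cdot$, and clearly also for $\|\cdot\|_\infty$. So a level $j$ coefficient of $G^{x,y}$, as a function of $(x,y)$, is at most $C4^{-j}$ in both norms.

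Let $J$ be the least integer with $4^{-J}\le\eps$. The coefficients of levels at most $J$ form a vector $p\in\R^N$, where $N\le C\eps^{-1/2}$. It determines the piecewise linear interpolant of $G$ with mesh $2^{-J}T$, which lies in $\mathcal G$. Replacing $G^{x,y}$ by its interpolant changes $\Phi$ by at most $C\eps$. Two interpolants differ by at most
\[
|p-p'|_*=\sum_{j\le J}\ \max_{i\text{ of level }j}|p_i-p_i'| .
\]
Thus $\Phi$ becomes a function of $(z_0,p)$ on a subset of $I\times[-L,L]^N$, with $L$ independent of $\eps$. It is $C$-Lipschitz for $|\cdot|+|\cdot|_*$. Extend it to $I\times\R^N$, keeping the Lipschitz constant and the bound $|\Phi|\le1$. Then compose each $p_i$ with the $1$-Lipschitz, $4L$-periodic function that is the identity on $[-L,L]$. We may now assume that $\Phi$ is periodic in each $p_i$.

\emph{Step 3: band-limited smoothing.} Let $\zeta_i$ be i.i.d.\ with density proportional to $(\sin(u/6)/u)^6$. Their characteristic function vanishes outside $[-1,1]$, and $\E\zeta_i^4<\infty$. For $i$ of level $j$, put $\eta_i=\eps2^{-j/2}$. Define $\Phi_\eps(z_0,p)=\E\,\Phi(z_0,(p_i+\eta_i\zeta_i)_i)$. The expected maximum of $|\zeta_i|$ over level $j$ is at most $C2^{j/4}$. Hence
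\[
|\Phi_\eps-\Phi|\le C\eps\sum_j2^{-j/4}\le C\eps .
\]

The function $\Phi_\eps$ is a trigonometric polynomial $\sum_\xi a_\xi(z_0)e^{i\langle\xi,p\rangle}$. Its frequencies lie in $\frac\pi{2L}\mathbb Z^N$ and satisfy $|\xi_i|\le1/\eta_i$, and $\|a_\xi\|_{\rm BL}\le C$. It has at most $(C/\eps^2)^N\le e^{C/\eps}$ terms. For the coefficient vector $p(x,y)$ of $G^{x,y}$,
\[
\mult{e^{i\langle\xi,p(\cdot,\cdot)\rangle}}\le\exp\Big(C\sum_j2^j\cdot\eps^{-1}2^{j/2}\cdot4^{-j}\Big)\le e^{C/\eps}.
\]
Substitute $\Phi_\eps$ in \eqref{eq:rep}. Each term is such a multiplier times $\Gamma(a_\xi,W(0))-\Gamma(a_\xi,W'(0))$, so it has cut norm at most $e^{C/\eps}\delta$. This proves \eqref{eq:claim}.
\end{proof}

The lower bound uses a function on the discrete cube whose Fourier coefficients are all small. Kernels of this kind are familiar from communication complexity; compare \cite{She}.

\begin{proof}[Proof of Theorem~\ref{thm:stab}(3)]
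Let $k$ be the least integer with $2^{-k/2}\le\eta$. Split $[0,1]$ into two halves $A$ and $A'$. Divide $A$ into equal cells indexed by $\xi\in\{\pm1\}^k$, and $A'$ into equal cells indexed by $(i,\epsilon)\in\{1,\dots,k\}\times\{\pm1\}$. On $A\times A$, let $d$ be the Hamming distance. Define a kernel $u$ by $u(\xi,(i,\epsilon))=\epsilon\xi_i$ between the halves, and $u=0$ inside them. Direct computation gives
\[
u\circ1=0,\qquad u\circ u\circ u=\frac u{4k},\qquad u\circ u=\frac12-\frac dk\quad\text{on }A\times A .
\]

Let $\tau=\min(T,\frac1{48})$. A solution that starts with values in $[\frac14,\frac34]$ moves with speed at most $3$, so it does not reach the boundary before time $\tau$. Until then it solves $\dot w=\frac14-3w\circ w$. The solution from $w(0)=\frac12+\frac14u$ has the form $\lambda_0+\lambda_1u+\lambda_2\,u\circ u$, where
\[
\dot\lambda_1=-\frac{3\lambda_1\lambda_2}{2k},\qquad\dot\lambda_2=-3\lambda_1^2-\frac{3\lambda_2^2}{4k}.
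\]
Thus $\lambda_2\le0$, $\lambda_1\ge\frac14$ and $\lambda_2(\tau)\le-3\tau/16$. On $A\times A$ we therefore have $w(\tau)=\kappa+\varrho d$, with $\kappa$ constant and $\varrho\ge c/k$. Also $\varrho\le1/k$, because $w(\tau)\in\Wc$.

Let $v=\cos(\pi d/2)1_{A\times A}$. On the cube with its uniform measure, the kernel $i^d$ acts as the $k$-fold tensor power of $\frac12\left(\begin{smallmatrix}1&i\\i&1\end{smallmatrix}\right)$. This matrix has norm $2^{-1/2}$, so $\op v\le2^{-k/2}$.

Let $w^\pm$ be the solutions from the matrices $w(0)\pm\varrho v$. Since $v$ takes only the values $0$ and $\pm1$,
\[
\psi(w^+(0))-\psi(w^-(0))=\big(\psi(\tfrac12+\varrho)-\psi(\tfrac12-\varrho)\big)v .
\]
Hence $\gcut{w^+(0)-w^-(0)}\le2^{-k/2}\le\eta$. The remainders $y^\pm=w^\pm-w\mp\varrho v$ start at zero and satisfy
\[
\|\dot y^\pm\|_2\le6\op{w^\pm-w}\le6\|y^\pm\|_2+6\cdot2^{-k/2}.
\]
So $\|y^\pm(\tau)\|_2\le C2^{-k/2}$.

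Now test with $\psi(z)=\frac{2\varrho}\pi\sin\frac{\pi(z-\kappa)}{2\varrho}$, which lies in $\Lc$. The difference $\psi(w(\tau)+\varrho v)-\psi(w(\tau)-\varrho v)$ equals $4\varrho/\pi$ on the part of $A\times A$ where $d$ is even, and vanishes elsewhere. That part has measure $\frac18$. Integrals over $[0,1]^2$ do not change under relabelling, so
\[
\Dl(w^+(\tau),w^-(\tau))\ge\frac\varrho{2\pi}-C2^{-k/2}\ge\frac ck .\qedhere
\]
\end{proof}

\subsection{One step of the Metropolis chain}\label{sec:onestep}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Put $g=D\Hc(q)$, $\Delta=q'-q$ and $a=\alpha/r$, so that $h=a\gamma/r$. The pairs $(S_e,R_e)$ are independent. The variance of $S_e$ is $\gamma^2$ off the diagonal and at most $16\gamma^2$ on it. By Doob's inequality and the Lipschitz property of $\Lambda$, each of $S_e,R_e,\Delta_e$ has fourth moment at most $C\gamma^4$. Also $\nu_e\le2/r^2$ and $\sum_e\nu_e=1$.

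By the Efron--Stein inequality, a function of $q'$ that is $1$-Lipschitz for $\|\cdot\|_1$ has variance at most $C\gamma^2/r^2$. The function $\Psi$ is $1$-Lipschitz and $\rho$ is $\theta K$-Lipschitz, so
\begin{equation}\label{eq:var}
\Var\Psi(q')\le C\gamma^2/r^2,\qquad\Var\rho\le Ca^2 .
\end{equation}
Assumption~\ref{as:H} gives
\begin{equation}\label{eq:taylor}
\Hc(q')-\Hc(q)=\langle g,S\rangle+\langle g,R\rangle+O(\|\Delta\|_2^2).
\end{equation}

(1) Let $N=\theta\langle g,S\rangle$ and $F=\rho-N^+$. Since $S$ and $-S$ have the same law, for off-diagonal $e$ we have
\[
\E[N^+S_e]=\tfrac12\E[NS_e]=\tfrac12\theta\nu_e\gamma^2g_e=hg_e .
\]
It remains to estimate $\E[FS]$. If $\|u\|_2=1$, then $\langle u,S\rangle$ is centred and has variance at most $C\gamma^2/r^2$. By duality,
\begin{equation}\label{eq:dual}
\|\E[FS]\|_2^2\le C\gamma^2r^{-2}\Var F=Ch^2a^{-2}\Var F .
\end{equation}

We bound $\Var F$ in two ways. First, $\E N^2\le Ca^2$ and \eqref{eq:var} give $\Var F\le Ca^2$. Second, the map $x\mapsto1-e^{-x^+}$ is $1$-Lipschitz and lies within $x^2/2$ of $x^+$. So \eqref{eq:taylor} gives
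\[
|F|\le\theta|\langle g,R\rangle|+C\theta\|\Delta\|_2^2+N^2/2 .
\]
Write $f=f(q)$. H\"older's inequality gives $\E\|R\|_2^2\le(\gamma f)^{2/3}(C\gamma^4)^{1/3}$. By independence,
\[
\E\langle g,R\rangle^2\le C\gamma^2f^2+C\gamma^2r^{-2}f^{2/3}.
\]
Moreover $\E\|\Delta\|_2^4\le C\gamma^4$ and $\E N^4\le Ca^4$. Together these estimates give
\[
a^{-2}\Var F\le C\min\big(1,\ r^2f^2+f^{2/3}+r^2\gamma^2+a^2\big)\lesssim rf+r^{-2}.
\]
The last step uses $\min(1,r^2f^2)\le rf$, $f^{2/3}\le rf+r^{-2}$ and \eqref{eq:sizes}. With \eqref{eq:dual}, this proves (1).

(2) By \eqref{eq:taylor}, $\E\rho\le C(a+\alpha f+\alpha\gamma)\lesssim f+r^{-1}$. Therefore
\[
\E[\rho\|S\|_2^2]\le\E\rho\;\E\|S\|_2^2+\big(\Var\rho\;\E\|S\|_2^4\big)^{1/2}\lesssim\gamma^2(f+r^{-1}).
\]
Now use $\gamma^2\le\sigma_0^2h$.

(3) Consider one base step from $z$ to $z'=z\pm1/N_e+p$, where $p$ is the push from the projection. Then
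\[
z'(1-z')-z(1-z)=(1-2z)(z'-z)-(z'-z)^2 .
\]
A push occurs only at $z\in\{0,1\}$, and there $(1-2z)p=|p|$. So the expected change is at least $\E|p|-N_e^{-2}$. Summing over the steps and the coordinates gives $\E[\Psi(q')-\Psi(q)]\ge\gamma f-16\gamma^2$. In the same way, the $\ell$ relaxation steps change $\Psi$ by at least $-16\ell/n^4\ge-Ch$ in expectation.

By Jensen's inequality, $\E[1-\rho]\ge\exp(-\theta K\E\|\Delta\|_1)\ge e^{-C_K\alpha}$. By \eqref{eq:var}, $|\Cov(\rho,\Psi(q'))|\le Ca\gamma/r=Ch$. Hence
\[
\E\big[(1-\rho)(\Psi(q')-\Psi(q))\big]\ge e^{-C_K\alpha}\gamma f-16\gamma^2-Ch .
\]
Since $\gamma^2\le\sigma_0^2h$, this proves (3).
\end{proof}

\end{document}
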